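\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand{\fr}{\mathfrak}
\newcommand{\h}{\mathfrak H}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\rm L}^2}
\newcommand{\HS}{{\mathcal B}_2}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\AC}{AC}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}
\newenvironment{rem}{\begin{Rem}\rm}{\hfill$\diamond$\end{Rem}}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill$\diamond$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Decomposable Wigner Maps\\[3mm] for Semisimple Lie Groups}
\end{center}
\begin{center}
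Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the connected linear semisimple Lie groups that have an isometric, real and covariant Wigner map under which each representation is described on its own coadjoint orbit. Such a map exists if and only if no simple factor is locally isomorphic to $SU(p,q)$ with $p>q\ge1$, to $SO^*(4k+2)$ with $k\ge1$, or to $E_{6(-14)}$. These are the Hermitian groups of non-tube type. For all other groups every discrete series representation has a Wigner map, which is the polar part of a generalized wavelet transform. Each excluded group has discrete series representations whose states cannot be recovered from any covariant distribution on the orbit. As further examples, we obtain Wigner maps for the massless Poincar\'e representations of every helicity, and we exhibit a five-dimensional nilpotent group that has no decomposable Wigner map.
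\end{abstract}

\section{Introduction}

Wigner's function represents an operator by a function on phase space. It is real for self-adjoint operators, it turns the Hilbert--Schmidt scalar product into an integral, and it moves rigidly under the symmetry group. Stratonovich \cite{St} made such properties into postulates, and the orbit method suggests a coadjoint orbit as the phase space of a general irreducible representation. Ali, F\"uhr and Krasowska \cite{AFK} obtained a map with all three properties for a large class of groups, by following the inverse Plancherel transform with a Fourier transform on the Lie algebra. Their map in general mixes different orbits. They called a Wigner map \emph{decomposable} when this does not happen, and proposed the construction of such maps as a problem. An extension of Wigner's formalism to further reductive and solvable groups is also called for in \cite{GGV}.

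For semisimple groups, solutions were known for compact groups \cite{FGV} and for the holomorphic discrete series \cite{Re,Ca1,Ca2}. They rest on the injectivity of Berezin symbols, which comes from holomorphy. The minimal principal series can be approached through Mackey's tensor product formula \cite{Ma}. We know of no earlier result for the non-holomorphic discrete series. In this paper we solve the existence problem for all connected linear semisimple groups. A decomposable Wigner map exists exactly when there is no Hermitian factor of non-tube type. Thus it exists for $SL(n,\RR)$, $Sp(2n,\RR)$, $SO_0(p,q)$ and the conformal group $SU(2,2)$, but not for $SU(2,1)$.

For a discrete series representation $\pi$, the only obstruction turns out to be the occurrence of a holomorphic discrete series representation in $\pi\otimes\bar\pi$. The central step is to decide when this can happen. For groups of tube type we exclude it by an integral identity for harmonic forms on the product of a bounded symmetric domain with its conjugate. For the other Hermitian groups we show that it does happen, using the wave front set theorem of Harris, He and \'Olafsson \cite{HHO}. The existence proofs involve choices, and they do not give a closed formula in general.

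The material is arranged as follows. Section \ref{s2} contains the definitions and the main theorem. Section \ref{s3} collects what we need about functions on regular orbits, and Section \ref{s4} treats the groups of tube type. The Wigner maps are constructed in Section \ref{s5} for the discrete series and in Section \ref{s6} for the remaining series. Section \ref{s7} establishes the obstruction. Two groups that are not semisimple are discussed in Section \ref{s8}. The Appendix records standard facts on Hermitian groups and a lemma on real structures.

\section{Plancherel measure and Wigner maps}\label{s2}

Representations are unitary and act on separable Hilbert spaces. We write $U\le U'$ if $U$ is equivalent to a subrepresentation of $U'$, and $\infty\cdot U$ for the countably infinite multiple of $U$. The left regular representation is $\lambda_G$ and the Plancherel measure is $\nu_G$. The representation $\pi\otimes\bar\pi$ acts on the Hilbert--Schmidt space $\HS(\h_\pi)$ by $B\mapsto\pi(g)B\pi(g)^*$. Coadjoint orbits carry their invariant measures.

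\begin{Defn}
Let $\pi$ be an irreducible representation attached to the coadjoint orbit $\OO_\pi$. A {\bf Wigner map} for $\pi$ is a linear isometry $W:\HS(\h_\pi)\to\LL(\OO_\pi)$ with
\[
W(\pi(g)B\pi(g)^*)(\xi)=W(B)(g^{-1}\xi),\qquad W(B^*)=\overline{W(B)} .
\]
A {\bf decomposable Wigner map} for $G$ is a measurable field of Wigner maps, defined for $\nu_G$-almost every $\pi$.
\end{Defn}

These are the overlap, covariance and reality conditions of \cite[Theorem 5.2]{AFK}. As there, $W$ need not be onto, and no normalization of $\int W(B)$ is imposed. By Lemma \ref{real} in the Appendix, reality can always be arranged. So $\pi$ has a Wigner map if and only if
\begin{equation}\label{crit}
\pi\otimes\bar\pi\le\LL(\OO_\pi).
\end{equation}

Let now $G$ be a connected linear semisimple Lie group, with Cartan involution $\theta$, Cartan decomposition $\fr g=\fr k+\fr p$ and maximal compact subgroup $K$. Put $G_{\rm ad}=G/Z(G)$, and identify $\fr g^*$ with $\fr g$ by the Killing form. For the following facts see \cite{Kn}.

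Let $\fr c=\fr t+\fr a$ be a $\theta$-stable Cartan subalgebra. Its centralizer $C$ is an abelian Cartan subgroup. The centralizer of $\fr a$ is the Levi factor $MA$ of a parabolic subgroup $P=MAN$. Let $\delta$ be a discrete series representation of $M$ with Harish-Chandra parameter $\mu\in\fr t$, and let $\nu\in\fr a$ be such that $\mu+\nu$ is regular. Then
\[
\pi=\Ind_P^G(\delta\otimes e^{i\nu})
\]
is irreducible and does not depend on the choice of $N$. Its orbit is $\OO_\pi=\Ad(G)(\mu+\nu)\cong G/C$. We call these representations {\bf standard}. They include the discrete series, and $\nu_G$ is concentrated on them.

We call $G$, or $\fr g$, Hermitian if it is simple and non-compact and $\fr k$ has a centre. Those of non-tube type are listed in the abstract.

\begin{thm}\label{main}
Let $G$ be a connected linear semisimple Lie group.
\begin{enumerate}
\item[(i)] If no simple factor of $G$ is Hermitian of non-tube type, then every standard representation has a Wigner map, and $G$ has a decomposable Wigner map.
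\item[(ii)] Otherwise the standard representations without a Wigner map form a set of positive Plancherel measure, and $G$ has no decomposable Wigner map.
\end{enumerate}
\end{thm}

The proof is completed in Sections \ref{s6} and \ref{s7}. The group $G$ is a finite central quotient of a product of simple groups, each the group of real points of a simply connected algebraic group. Standard representations of a product are outer tensor products, and their orbits are products. In proving (\ref{crit}) we may therefore take $G$ to be such a simple group.

\begin{lemma}\label{basic}
For standard $\pi$ we have
\[
\pi\otimes\bar\pi\cong\Ind_{MA}^G(\delta\otimes\bar\delta),\qquad \pi\otimes\bar\pi\le\infty\cdot\lambda_{G_{\rm ad}} .
\]
\end{lemma}
\begin{prf}
Induce $\bar\pi$ from the opposite parabolic subgroup $P^-$. The group $G$ has a conull orbit in $G/P\times G/P^-$, with stabilizer $MA$. This gives the first formula (compare \cite{Ma}). Since $\pi$ is tempered, its $K$-finite coefficients lie in ${\rm L}^4(G)$. Hence $\pi\otimes\bar\pi$ has a total set of vectors with square-integrable coefficients, and this gives the second.
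\end{prf}

\section{Functions on regular orbits}\label{s3}

In this section $G$ is simple and non-compact. The centre acts trivially on $G/C$, so we take $G=G_{\rm ad}$. We call $C$ {\bf absorbing} if $\infty\cdot\lambda_{G_{\rm ad}}\le\LL(G/C)$. In that case (\ref{crit}) follows from Lemma \ref{basic}.

For a compact Cartan subgroup $T\subset K$, the Plancherel theorem gives
\begin{equation}\label{GT}
\LL(G/T)\cong\int^\oplus(\dim\sigma^T)\cdot\sigma\;d\nu_G(\sigma),
\end{equation}
where $\sigma^T$ is the space of $T$-fixed vectors. A non-trivial irreducible representation of a Hermitian group is of {\bf holomorphic type} if it has a non-zero $K$-finite vector killed by $\fr p^-$ or by $\fr p^+$. There are countably many such representations. By (H4) in the Appendix they have no $T$-fixed vectors.

\begin{lemma}\label{zero}
Let $G$ have a compact Cartan subgroup $T$, and let $\fr g\not\cong\fr{sl}(2,\RR)$. If $\sigma$ is irreducible, non-trivial and not of holomorphic type, then $\dim\sigma^T=\infty$.
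\end{lemma}
\begin{prf}
We use a dichotomy due to Fernando \cite{Fe}. Let $V$ be the irreducible $\fr g_\CC$-module of $K$-finite vectors, and let $E$ be a non-compact root vector. The vectors killed by a power of $E$ form a submodule. So $E$ is either injective or locally nilpotent on $V$.

In the second case all $K$-conjugates of $E$ are locally nilpotent. If $G$ is Hermitian, they span one of the abelian algebras $\fr p^\pm$, and $\sigma$ is of holomorphic type. If not, they span $\fr p_\CC$. Then $\fr g_\CC$ has a basis of locally finite elements, and $\dim V<\infty$ by the Poincar\'e--Birkhoff--Witt theorem. Both conclusions are excluded.

So the set of weights of $V$ is stable under adding non-compact roots. These form a symmetric set which generates the root lattice $\widehat T$, because $\fr k=[\fr p,\fr p]$. Hence every character of $T$ is a weight. Since $\fr g\not\cong\fr{sl}(2,\RR)$, there is a compact root $\alpha$. Infinitely many $K$-types of $V$ have a weight in $\ZZ\alpha$. By $\fr{sl}_2$-theory, each of them has the weight $0$.
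\end{prf}

\begin{lemma}\label{abel}
Let $LU$ be a proper parabolic subgroup with abelian unipotent radical $U$, and let $C\subset L$. Then $\lambda_G\cong\infty\cdot\LL(G/C)$. This also holds for $G=PGL(2,\RR)$. If $\dim U>\dim C$, or if $G=SL(3,\RR)$, then $C$ is absorbing.
\end{lemma}
\begin{prf}
The group $L$ acts faithfully on $U$, since $\fr u$ and its dual $\theta\fr u$ generate $\fr g$. The action of $C$ is algebraic and diagonalizable over $\CC$. So it is free on a conull subset of $\widehat U$, with a Borel cross-section. For each character $\chi$ of $C$, the Fourier transform on $U$ and induction in stages give
\[
\Ind_C^G\chi\cong\int^\oplus_{\widehat U/C}\Ind_U^G\psi\;d\psi .
\]
The right side does not depend on $\chi$. Integrating over $\chi$ proves the first claim.

It remains to show that the right side is equivalent to its infinite multiple. The integrand depends only on the $L$-orbit of $\psi$, and $L$ has finitely many orbits in $\widehat U$. If $\dim U>\dim C$, the measure on $\widehat U/C$ has no atoms, and we are done. For $SL(3,\RR)$ and $\psi\ne1$, the stabilizer $L_\psi$ is the affine group of the line, and $\Ind_U^{L_\psi U}\psi=\lambda_{L_\psi}\otimes\psi$. The representation $\lambda_{L_\psi}$ is an infinite multiple of an irreducible one.
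\end{prf}

\begin{lemma}\label{cayley}
If $\fr c'$ is the Cayley transform of $\fr c$ in a real root $\alpha$, then $\LL(G/C')\le\LL(G/C)$.
\end{lemma}
\begin{prf}
The centralizer $L$ of $\ker\alpha$ has Lie algebra $\ker\alpha\oplus\fr{sl}(2,\RR)$ and contains $C$ and $C'$. It acts on $\fr{sl}(2,\RR)$ through a subgroup of $PGL(2,\RR)$ of index at most two. The space $L/C$ is the one-sheeted hyperboloid, and $L/C'$ consists of one or both sheets of the two-sheeted one. The $\LL$-space of the two-sheeted hyperboloid is a multiplicity-free subrepresentation of $\lambda_{PGL(2,\RR)}$. By Lemma \ref{abel} it embeds in the $\LL$-space of the one-sheeted hyperboloid. Now induce from $L$ to $G$.
\end{prf}

\begin{cor}\label{absorb}
If $G$ is not Hermitian and has more than one conjugacy class of Cartan subgroups, then all of them are absorbing.
\end{cor}
\begin{prf}
By Lemma \ref{cayley} we may assume that $C$ is maximally compact. If it is compact, use (\ref{GT}) and Lemma \ref{zero}. Otherwise $\fr g$ appears in the following table, by the classification \cite{Kn2}. In each case the indicated Levi subalgebra contains a maximally compact Cartan subalgebra of $\fr g$.
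\[
\begin{array}{llcc}
\fr g&\fr l&\dim U&\dim C\\ \hline
\fr{sl}(n,\RR),\ n\ge3&\fr s(\fr{gl}(2,\RR)+\fr{gl}(n-2,\RR))&2n-4&n-1\\
\fr{so}(p,q),\ p,q\ge3\text{ odd}&\RR+\fr{so}(p-1,q-1)&p+q-2&(p+q)/2\\
\fr e_{6(6)}&\RR+\fr{so}(5,5)&16&6
\end{array}
\]
Lemma \ref{abel} applies to each line.
\end{prf}

\section{Groups of tube type}\label{s4}

Representations of holomorphic type are missing from $\LL(G/T)$. We now show that in tube type they are also missing from $\pi\otimes\bar\pi$. The argument has the form of a Rellich identity, as in \cite{DX}. The notation is that of the Appendix.

\begin{thm}\label{tube}
Let $G$ be Hermitian of tube type and $\pi$ a discrete series representation. Then $\pi\otimes\bar\pi$ has no subrepresentation of holomorphic type.
\end{thm}
\begin{prf}
Suppose that $\sigma$ is such a subrepresentation. It is square-integrable by Lemma \ref{basic}. After applying $B\mapsto B^*$ if necessary, we have $d\sigma(h)>0$.

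\emph{Step 1: harmonic forms.} Let $D=G/K\subset G_\CC/Q^-$, and let $\bar D\subset G_\CC/Q^+$ be the same space with the opposite complex structure. By \cite[Theorem 9.3]{AS} (see also \cite{NO}), $\pi$ is realized on the $\LL$-kernel of the Dirac operator of $D$, twisted by an irreducible representation of $\fr k$. On a complete K\"ahler manifold this means the following. There is an irreducible $K$-module $V$ such that $\h_\pi$ consists of square-integrable forms of types $(0,q)$, with values in the associated holomorphic bundle ${\mathcal V}$, that are killed by $\db$ and $\db^*$. The bundle extends to $G_\CC/Q^-$, with $\exp\fr p^-$ acting trivially on $V$.

Consequently $\h_\sigma$ consists of square-integrable forms on
\[
X=D\times\bar D,\qquad\text{with values in }{\mathcal E}={\mathcal V}\boxtimes\bar{\mathcal V},
\]
that are killed by $\db$ and $\db^*$. The element $h$ acts on $V$ by a real scalar and on $\bar V$ by its negative. So it acts by zero on the fibre of ${\mathcal E}$ at the base point $x_0=(0,0)$.

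Every $G$-orbit in $X$ contains a point $(w,0)=\exp(w)x_0$ with $w\in D\subset\fr p^+$. Hence $X$ lies in $G_\CC x_0=G_\CC/K_\CC$, and we obtain a holomorphic $G$-equivariant map
\[
\zeta:X\to\fr g_\CC,\qquad\zeta(gx_0)=\Ad(g)h .
\]
The one-parameter group generated by $\zeta(x)$ fixes $x$ and acts trivially on ${\mathcal E}_x$. Explicitly,
\begin{equation}\label{zeta}
\zeta(w,0)=h-w,\qquad\zeta(0,w')=h+w' .
\end{equation}

\emph{Step 2: positivity.} We claim that
\begin{equation}\label{pos}
{\rm Re}\,\langle v|d\sigma(\zeta(x))v\rangle>0
\end{equation}
for all $x\in X$ and all smooth vectors $v\ne0$. Put $R_j=E_j+E_j^*=E_j-F_j$. The tube condition says that $2h=\sum H_j$. Therefore
\[
\Ad(\exp s(E_j+F_j))\,2h=\sum_{k\ne j}H_k+\cosh(2s)H_j-\sinh(2s)R_j .
\]
The left side is positive in $\sigma$. Letting $s\to\pm\infty$ gives $H_j\mp R_j\ge0$ in $\sigma$, and so $H_j\ge0$. By equivariance and (H3) we may take $x=(\sum t_jE_j,0)$ with $0\le t_j<1$. Then, as forms on smooth vectors,
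\[
\zeta(x)+\zeta(x)^*=\sum_j\big((1-t_j)H_j+t_j(H_j-R_j)\big)\ge2(1-\max_jt_j)\,h .
\]
This proves (\ref{pos}).

\emph{Step 3: a homotopy formula.} In local holomorphic coordinates and frames, $Y\in\fr g_\CC$ acts on forms by
\[
Y=Y'+\db\,\iota_{Y''}+\iota_{Y''}\db .
\]
Here $Y'$ is the holomorphic first-order operator given by the action of $G_\CC$ on ${\mathcal E}$, applied to the coefficients, and $Y''$ is an antiholomorphic vector field of type $(0,1)$. For real $Y$ this is Cartan's formula, and both parts are extended complex-linearly.

Write $\zeta=\sum\zeta_aY_a$ in a basis of $\fr g_\CC$. The last property of $\zeta(x)$ in Step 1 says that $\sum\zeta_aY_a'=0$. The functions $\zeta_a$ are holomorphic. So for smooth vectors $f\in\h_\sigma$ we get
\begin{equation}\label{hom}
(d\sigma(\zeta(x))f)(x)=(\db\,\iota_Zf)(x),\qquad Z=\sum\zeta_aY_a'' .
\end{equation}

The vector field $Z$ is $G$-invariant, and it is bounded. Indeed, its $\bar D$-component at $(w,0)$ is a fixed linear function of $\zeta(w,0)$, which is bounded by (\ref{zeta}). By invariance this component is bounded on $X$. For the $D$-component use the points $(0,w')$.

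\emph{Step 4: integration.} Let $e_x$ be evaluation of forms at $x$. By elliptic estimates, $e_x$ is a bounded finite-rank operator on $\h_\sigma$ that depends smoothly on $x$. By equivariance, the range of $e_x^*$ consists of smooth vectors. Take an orthonormal basis $(f_k)$ of smooth vectors and put
\begin{align*}
n(x)&=\tr(e_xe_x^*)=\sum_k|f_k(x)|^2,\\
\kappa(x)&={\rm Re}\,\tr\big(e_x\,d\sigma(\zeta(x))\,e_x^*\big)=\sum_k{\rm Re}\,\langle f_k(x)|(\db\,\iota_Zf_k)(x)\rangle .
\end{align*}
The last equality is (\ref{hom}). The series converge locally uniformly, and both functions are $G$-invariant. By (\ref{pos}), $\kappa\ge0$, and $\kappa>0$ wherever $n>0$. For a unit vector $f$, the Schur orthogonality relations give
\begin{equation}\label{fin}
1=\int_D\int_G|e_{(w,0)}\sigma(g)^{-1}f|^2\,dg\,dw=\frac1{d_\sigma}\int_Dn(w,0)\,dw,
\end{equation}
where $dw$ is the invariant measure and $d_\sigma$ is the formal degree.

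Define a real vector field $J$ by
\[
d\varphi(J)=\sum_k{\rm Re}\,\langle f_k|\db\varphi\wedge\iota_Zf_k\rangle
\]
for real functions $\varphi$. It is $G$-invariant, and $|J|\le{\rm const}\cdot n$ because $Z$ is bounded. Since $\db^*f_k=0$, we have
\[
\int_X\varphi\,\kappa=-\int_Xd\varphi(J),\qquad\varphi\in C_c^\infty(X).
\]
Take $\varphi(w,w')=\chi_R(w,w')\,b(w')$. Here $b\in C_c^\infty(\bar D)$ has integral one. The function $\chi_R\ge0$ depends only on the distance between $w$ and $w'$ in $G/K$. It equals $1$ up to distance $R$, vanishes beyond $2R$, and satisfies $|d\chi_R|=O(1/R)$.

The term containing $db$ vanishes. For if we integrate the $\bar D$-component of $\chi_RJ$ over $w$, we obtain a $G$-invariant vector field on $\bar D$, and every such field is zero. By invariance, what remains is
\[
\int_D(\chi_R\,\kappa)(w,0)\,dw=-\int_Dd\chi_R(J)(w,0)\,dw=O(1/R),
\]
where we used (\ref{fin}). Letting $R\to\infty$ gives $\kappa=0$. Hence $n=0$, which contradicts (\ref{fin}).
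\end{prf}

\section{The Wigner map as polar part of a wavelet transform}\label{s5}

Let $G$ be simple, and let $\pi$ be a discrete series representation with formal degree $d_\pi$. Then $\OO_\pi=G/T$. A density operator $\rho$ commuting with $\pi(T)$ defines the Husimi function
\[
(V_\rho B)(gT)=d_\pi\tr\big(B\,\pi(g)\rho\,\pi(g)^*\big).
\]
This is the wavelet transform of $B$ for the representation $\pi\otimes\bar\pi$, with analysing vector $\rho$. It is non-negative for $B\ge0$, and its integral is $\tr B$ for trace class $B$. When $V_\rho$ is injective, we have an informationally complete phase space representation in the sense of \cite{AP}. The idea of passing to the polar part is taken from \cite{FGV}.

\begin{thm}\label{disc}
The following are equivalent.
\begin{enumerate}
\item[(i)] The representation $\pi$ has a Wigner map.
\item[(ii)] There is a $\rho$ for which $V_\rho$ is injective on $\HS(\h_\pi)$.
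\item[(iii)] The representation $\pi\otimes\bar\pi$ has no subrepresentation of holomorphic type.
\end{enumerate}
In case (ii), the polar part of $V_\rho$ is a Wigner map.
\end{thm}
\begin{prf}
We have $|V_\rho B|^2\le d_\pi V_\rho(B^*B)$, so $V_\rho$ is bounded from $\HS(\h_\pi)$ to $\LL(G/T)$. It is covariant and real, and so is its polar part. Thus (ii) implies (i). By (\ref{GT}), (i) implies (iii).

Assume (iii). If $G$ is compact or $\fr g\cong\fr{sl}(2,\RR)$, let $\rho$ be the projection onto an extreme weight vector. Then $V_\rho B$ is the Berezin symbol, which determines $B$ by holomorphy \cite{FGV,Re}. In the other cases we construct a $\rho$ that is cyclic for $\pi\otimes\bar\pi$. We work with the adjoint group.

Let $F\subset\widehat K$ be finite and closed under duals. Let $e_F$ be the real idempotent measure on $K$ which averages over $T$ and removes the $K$-types in $F$. Each $K$-type has finite multiplicity in an irreducible representation. So by Lemma \ref{zero}, every non-trivial $\sigma$ not of holomorphic type has infinite multiplicity in $\LL(G)*e_F$. By (iii) and Lemmas \ref{basic} and \ref{real}, there is a real intertwining isometry
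\[
W:\HS(\h_\pi)\to\LL(G)*e_F .
\]
Let $p$ be a heat kernel for a left-invariant, $\Ad(K)$-invariant metric on $G$. Convolution with $p$ is injective and commutes with $e_F$. Hence $p*e_F$ is cyclic in $\LL(G)*e_F$. It follows that $W^*(p*e_F)$ is a self-adjoint cyclic vector of $\pi\otimes\bar\pi$, fixed by $e_F$. It can be approximated by self-adjoint operators fixed by $e_F$ that are finite sums of $|u\rangle\langle v|$ with $u,v$ $K$-finite.

Choose a dense sequence $(S_k)$ in $\HS(\h_\pi)$ in which each term recurs infinitely often. Enlarging $F$ at each step, we find $T$-invariant self-adjoint operators $B_k$ of this finite form, with two properties:
\begin{itemize}
\item the $B_k$ involve pairwise disjoint finite sets of non-trivial $K$-types of $\pi\otimes\bar\pi$;
\item the cyclic subspace of $B_k$ comes within $1/k$ of $S_k$.
\end{itemize}
Let $P_k$ be a $K$-invariant finite-rank projection with $B_k=P_kB_kP_k$, and put
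\[
\rho=\sum_kc_k\big(B_k+\|B_k\|_\infty P_k\big),
\]
where the $c_k>0$ are chosen so that $\tr\rho=1$. Then $\rho\ge0$. Projecting $\rho$ onto the $K$-types of $B_k$ gives $c_kB_k$. So $\rho$ is cyclic, and $V_\rho$ is injective.
\end{prf}

Together with Theorem \ref{tube} this gives:

\begin{cor}\label{dcor}
If $G$ is simple and not Hermitian of non-tube type, then every discrete series representation of $G$ has a Wigner map.
\end{cor}

\section{The continuous series}\label{s6}

By Lemma \ref{basic} and induction in stages, (\ref{crit}) follows from
\begin{equation}\label{levi}
\delta\otimes\bar\delta\le\LL(MA/C).
\end{equation}
This can fail when $M$ is disconnected, but the next lemma covers most cases.

\begin{lemma}\label{Mlem}
Suppose that each Hermitian simple ideal of $\fr m$ is of tube type, and that $M$ acts on it by inner automorphisms. Then (\ref{levi}) holds.
\end{lemma}
\begin{prf}
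Let $Z_M$ be the centre of $M$, and put $M^\sharp=M_0Z_M$. We use the following facts \cite[Chapter XII]{Kn}. The group $\Ad(M)$ lies in the adjoint group of $\fr m_\CC$, and $M^\sharp$ consists of the elements that act on $\fr m$ by inner automorphisms. We have $M^\sharp A/C=\prod M_i/T_i$, where the $M_i$ are the simple factors of $M_0$ and the $T_i$ are their compact Cartan subgroups. Finally $\delta=\Ind_{M^\sharp}^M\delta_0$, where $\delta_0$ is scalar on $Z_M$ and restricts to an outer product of discrete series representations $\delta_i$ of the $M_i$. Thus
\[
\delta\otimes\bar\delta\cong\Ind_{M^\sharp}^M\ \bigoplus_{m\in M/M^\sharp}\ \boxtimes_i\big(\delta_i\otimes\bar\delta_i^{\,m}\big),
\]
and $Z_M$ acts trivially on each summand.

If $M$ acts on $M_i$ by inner automorphisms, then $\delta_i^m\cong\delta_i$, and the $i$-th factor embeds in $\LL(M_i/T_i)$ by Corollary \ref{dcor}. If not, $M_i$ is not Hermitian, by hypothesis. It is also non-compact, since an element of a complex adjoint group that preserves a compact form is inner for that form. So $T_i$ is absorbing, by Lemma \ref{zero}. The $i$-th factor has a total set of vectors with square-integrable coefficients, and hence it again embeds in $\LL(M_i/T_i)$.

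Each summand therefore embeds in $\LL(M^\sharp A/C)$. If there is more than one summand, the second case occurs for some $i$. Then $\LL(M^\sharp A/C)$ is equivalent to its infinite multiple and contains the whole sum. Now induce to $MA$.
\end{prf}

\noindent{\bf Proof of Theorem \ref{main}(i).}
Let $G$ be simple. If it has a single conjugacy class of Cartan subgroups, then $M$ is compact and Lemma \ref{Mlem} applies. For the other non-Hermitian groups use Corollary \ref{absorb}.

Let $G$ be of tube type, and conjugate $\fr a$ into $\fr a_0$. The restricted roots of $\fr m$ are the roots of the system $C_r$ that vanish on $\fr a$. They form components of type $A$, made of short roots, and at most one component of type $C$, which contains the long roots. The components correspond to the non-compact simple ideals of $\fr m$.

Let $\fr m'$ be the ideal of type $C$, if there is one. It contains some $iH_j$. So the orthogonal projection $z'$ of $ih$ to $\fr m'$ is non-zero, and it is fixed by $M\cap K$. Hence $\fr m'$ is Hermitian of tube type, and $z'$ spans the centre of $\fr m'\cap\fr k$. The group $M\cap K$ acts on $\fr m'_\CC$ through the centralizer of $z'$ in the compact adjoint group. This centralizer is connected, with Lie algebra $\fr m'\cap\fr k$. Therefore $M=(M\cap K)M_0$ acts on $\fr m'$ by inner automorphisms.

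By (H2), an ideal of type $A$ is Hermitian only if it has type $A_1$ and root multiplicity one. This forces $G=Sp(2r,\RR)$. So Lemma \ref{Mlem} applies except when
\[
MA=GL(1,\RR)^a\times GL(2,\RR)^b\times Sp(2c,\RR),\qquad b\ge1 .
\]
In that case put $m=a+2b\ge2$, $G_1=Sp(2m,\RR)$ and $G_2=Sp(2c,\RR)$. Then $MA\subset G_1\times G_2$ and $C=C_1\times T_2$. By Lemma \ref{basic},
\[
\Ind_{MA}^{G_1\times G_2}(\delta\otimes\bar\delta)\cong(\pi_1\otimes\bar\pi_1)\boxtimes(\delta_2\otimes\bar\delta_2),
\]
with $\pi_1$ standard and $\delta_2$ in the discrete series. The group $C_1$ lies in the Levi factor $GL(m,\RR)$ of the Siegel parabolic subgroup, whose abelian radical has dimension $m(m+1)/2>m$. So $C_1$ is absorbing by Lemma \ref{abel}. With Corollary \ref{dcor}, the displayed representation embeds in $\LL((G_1\times G_2)/C)$. Inducing to $G$ gives (\ref{crit}).

It remains to choose the maps measurably. There are countably many pairs $(C,\delta)$ up to conjugacy. For each of them, all the representations $\pi\otimes\bar\pi$ are equivalent to the fixed representation $\Ind_{MA}^G(\delta\otimes\bar\delta)$, and all the orbits are $G/C$. By measurable selection \cite[\S8.1]{Di}, the equivalences can be chosen measurably in $\nu$. The correction in the first part of the proof of Lemma \ref{real} is a Borel operation, and it makes them real. Compose them with one fixed real isometry into $\LL(G/C)$.
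\hfill$\diamond$

\section{The obstruction in non-tube type}\label{s7}

To each irreducible tempered representation $\sigma$, Rossmann \cite{Ro} attaches a finite union $\OO_\sigma$ of coadjoint orbits of maximal dimension. If one of these is regular elliptic, $\sigma$ is the corresponding discrete series representation. The asymptotic cone $\AC(S)$ of a set $S$ consists of $0$ and of those points all of whose open conic neighbourhoods meet $S$ in an unbounded set.

We use the following result \cite[Corollary 1.4]{HHO}. Let $G\subset G'$ be real reductive algebraic groups, let $\tau$ be a discrete series representation of $G'$, and let $q:\fr g'^*\to\fr g^*$ be the restriction map. Then
\begin{equation}\label{wf}
q(\AC(\OO_\tau))\subset\AC\Big(\bigcup_{\sigma\in{\rm supp}\,\tau|_G}\OO_\sigma\Big).
\end{equation}

\begin{thm}\label{non}
Let $G$ be Hermitian of non-tube type. Then $G$ has discrete series representations $\pi$, trivial on the centre, such that $\pi\otimes\bar\pi$ contains a discrete series representation of holomorphic type. These $\pi$ have no Wigner map.
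\end{thm}
\begin{prf}
We may take $G$ to be the group of real points of a simply connected algebraic group. Let $\fr n$ be the sum of the positive root spaces of $\fr a_0$, and let $P_0$ be the corresponding minimal parabolic subgroup.

We first find one orbit whose closure contains $\fr n$ (compare \cite{Rot}). Let $\fr n'$ be the set of elements of $\fr n$ whose components $e_\alpha$ in all simple root spaces are non-zero. By (H2) the simple roots have multiplicity at least two, so $\fr n'$ is connected. This is where non-tube type is used.

Put $e=\sum e_\alpha$, and let $x\in\fr a_0$ satisfy $\alpha(x)=2$ for all simple $\alpha$. For distinct simple roots $[e_\alpha,\theta e_\beta]=0$, while the $[e_\alpha,\theta e_\alpha]$ form a basis of $\fr a_0$. So a linear combination $f$ of the $\theta e_\alpha$ completes $(x,e)$ to an $\fr{sl}_2$-triple. Hence $\ad e$ maps each non-negative eigenspace of $\ad x$ onto the next one. It follows that every point of $\fr n'$ has an open $P_0$-orbit in $\fr n$. Thus $\fr n'$ is a single orbit. Fixing one triple $(x,e,f)$, we conclude that the closure of $\Ad(G)e$ contains $\fr n$, and also its conjugate $\theta\fr n$.

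Next we choose $\pi$, using the Slodowy slice $S=e+\ker\ad f$ as in \cite{Ha}. The set $\Ad(G)S$ is open. The maps $\epsilon\Ad(\exp(-\frac12\log\epsilon\cdot x))$, $\epsilon>0$, preserve $S$ and contract it to $e$ as $\epsilon\to0$. So $\Ad(G)S$ is an open cone. It contains the elliptic element $e-f$, and therefore it meets the compact Cartan subalgebra $\fr t$ in a non-empty open cone. The Harish-Chandra parameters of the discrete series with trivial central character are the regular points of a translate of a lattice. So infinitely many of them lie in this cone. Let $\pi$ have such a parameter.

Then $\OO_\pi$ meets $S$. By the contraction, each point of $\Ad(G)e$ is a limit, as $\epsilon\to0$, of points of $\epsilon\,\OO_\pi$. Hence
\[
\AC(\OO_\pi\times(-\OO_\pi))\supset\fr n\times\theta\fr n .
\]
Apply (\ref{wf}) to $\tau=\pi\boxtimes\bar\pi$ and the diagonal subgroup of $G\times G$. The left side contains $\fr n+\theta\fr n$. In particular it contains $y=i\sum H_j$, because $iH_j$ is orthogonal to $E_j+F_j$ in the $j$-th copy of $\fr{sl}(2,\RR)$.

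Consider
\[
\Gamma=\Ad(G)\{Y\in\fr k:\ -i\ad Y\text{ is positive definite on }\fr p^+\}.
\]
This is an open cone, since $\ad Y$ is invertible on $\fr p$ for such $Y$. It contains $y$ by (H1). So some $\sigma$ in the support of $\pi\otimes\bar\pi$ has $\OO_\sigma\cap\Gamma\ne\emptyset$. All elements of $\Gamma$ are elliptic. Thus $\sigma$ is a discrete series representation, and its parameter has the same sign on all roots of $\fr p^+$. It is therefore of holomorphic type. Discrete series representations are isolated in the tempered dual \cite{Gr}, so $\sigma\le\pi\otimes\bar\pi$. The last claim follows from Theorem \ref{disc}.
\end{prf}

\noindent{\bf Proof of Theorem \ref{main}(ii).}
Write $G_{\rm ad}=G_1\times G_2$ with $G_1$ of non-tube type, and take $\pi_1$ from Theorem \ref{non}. The representations $\pi_1\boxtimes\pi_2$, with $\pi_2$ standard, form a set of positive Plancherel measure for $G$. A Wigner map for one of them would give $\pi_1\otimes\bar\pi_1\le\infty\cdot\LL(\OO_{\pi_1})$ as representations of $G_1$. By (\ref{GT}) this is impossible.
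\hfill$\diamond$

\begin{rem}
The failure is not caused by the isometry requirement. Let $\sigma\subset\HS(\h_\pi)$ be as in Theorem \ref{non}. The operators in $\sigma$ have jointly dense range, because $\pi$ is irreducible. So some product $B$ of two of them is non-zero, and it is of trace class. All $G$-conjugates of $B$ have $h$-weights of one strict sign. Hence $B+B^*$ is non-zero and traceless, and $\tr((B+B^*)\pi(g)\Omega\pi(g)^*)=0$ for every bounded $\Omega$ commuting with $\pi(T)$. Its positive and negative parts give two different states that no covariant distribution with a bounded kernel can tell apart.
\end{rem}

\section{Some examples}\label{s8}

The criterion (\ref{crit}) also settles two questions outside the semisimple class.

\subsection{Mass zero representations of the Poincar\'e group}

Mass zero representations are not covered by the method of \cite{AFK}. In four dimensions, covariant Wigner functions were constructed for massive particles in \cite{CGV}, and the massless case is described as unresolved in \cite{CGLMV}.

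Let $G=\RR^4\rtimes SL(2,\CC)$, and let $V_+$ be the forward light cone. For vectors $a,b$ let $R(a,b)=*(a\wedge b)$, an element of the Lorentz algebra that fixes $a$ and $b$. The orbit of helicity $s\in\frac12\ZZ$ is
\[
\OO_s=\{(p,j):\ p\in V_+,\ \langle j,R(p,b)\rangle=s\,p\cdot b\ \text{ for all }b\}.
\]
The representation $\pi_s$ acts on sections of a line bundle over $V_+$. On the fibre at $p$, the element $R(p,b)$ acts by $is\,p\cdot b$.

\begin{thm}
For every helicity $s$, the representation $\pi_s$ has a Wigner map on $\OO_s$.
\end{thm}
\begin{prf}
We decompose both sides of (\ref{crit}) under translations. On both sides the spectral measure is equivalent to Lebesgue measure on the spacelike vectors $q$. So it suffices to compare the representations of the little group $L_q\cong SO_0(2,1)$.

In $\pi_s\otimes\bar\pi_s$ we have $q=p-p'$. For fixed $q$, the vector $P=(p+p')/2$ runs over a hyperboloid $L_q/SO(2)$. The generator $R(P,q)=-R(p,p')$ of its stabilizer acts by $-2is\,p\cdot p'=is\,q^2$. So we obtain $\Ind_{SO(2)}^{L_q}\chi$, with $d\chi(R(P,q))=is\,q^2$.

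The fibre of $\OO_s$ over $p$ is a copy of $\RR^4/\RR p$, on which the translations act transitively. After a Fourier transform along the fibres, $\LL(\OO_s)$ consists of sections of a line bundle over $\{(p,q):p\cdot q=0\}$. For fixed $q$, the vector $p$ runs over a cone $L_q/N$, where $N=\exp\RR R(p,q)$. So we obtain $\Ind_N^{L_q}\psi$ for some character $\psi$.

To find $\psi$, choose a translation $a$ such that $R(p,q)-a$ fixes $(p,j)$. Then $d\psi(R(p,q))=i\,q\cdot a$. Take a tangent vector $(q,\dot j)$ to $\OO_s$ at $(p,j)$. It annihilates the stabilizer algebra, so $q\cdot a=\langle\dot j,R(p,q)\rangle$. Differentiating the equation of $\OO_s$ with $b=q$ shows that this equals $s\,q^2$.

Both $P$ and $p$ are future-directed. So $R(P,q)$ and $R(p,q)$ lie in the same closed invariant cone of $\fr{so}(2,1)$. Now $\Ind\chi$ is a multiplicity-free part of $\lambda_{L_q}$. It consists of principal series representations and, if $s\ne0$, of discrete series representations that have the sign of $s\,q^2$ on this cone. The representation $\Ind\psi$ contains the whole principal series and, if $s\ne0$, all discrete series representations of that sign. Hence $\Ind\chi\le\Ind\psi$. Up to equivalence neither side depends on $q$, and (\ref{crit}) follows.
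\end{prf}

\subsection{A nilpotent group without Wigner maps}

In \cite[Remarks 5.3(b)]{AFK}, the adapted Wigner maps of nilpotent groups are said to be decomposable while retaining covariance. In general this cannot be so. The reason is a relative of Groenewold's cubic obstruction; for an algebraic counterpart see \cite{dC}.

Let $\fr g$ have the basis $P,X_0,\dots,X_3$, with non-zero brackets $[P,X_j]=jX_{j-1}$. Let $V$ be the abelian normal subgroup generated by the $X_j$. A generic orbit is a cylinder $\gamma(\RR)\times\RR$ over a curve
\[
\gamma(t)=(\lambda,\ \lambda t,\ \lambda t^2+a,\ \lambda t^3+3at+b),\qquad\lambda\ne0,
\]
in $\widehat V$. The corresponding representation $\pi$ acts on $\LL(\RR)$, with $V$ acting through the characters $\gamma(t)$.

On the orbit, $v\in V$ shifts the last coordinate by $\pm\langle\gamma'(t),v\rangle$. So the spectral measure of $V$ in $\LL(\OO_\pi)$ is carried by the vectors $s\gamma'(t)$, $s\ne0$. In $\pi\otimes\bar\pi$ it is carried by the vectors
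\[
\gamma(t+s/2)-\gamma(t-s/2)=s\gamma'(t)+(0,0,0,\lambda s^3/4),\qquad s\ne0 .
\]
The two middle coordinates determine $s$ and $t$, so these two sets are disjoint. Hence every bounded covariant map $\HS(\h_\pi)\to\LL(\OO_\pi)$ is zero, for almost every $\pi$.

\section{Conclusion}

For linear semisimple groups, the existence of a decomposable Wigner map is decided by the tube condition. Three questions remain open. In non-tube type, Theorems \ref{disc} and \ref{non} give a criterion and infinitely many representations without a Wigner map, but not the full list. Where the multiplicities in $\LL(G/C)$ are infinite, there are many Wigner maps, and we have not singled out a canonical one. Finally, the Husimi functions of Section \ref{s5} integrate to the trace, but we do not know whether the isometric maps can always be chosen to do so.

\appendix
\section{Appendix}

Let $\fr g$ be Hermitian, with compact Cartan subalgebra $\fr t\subset\fr k$. Write $\fr g_\CC=\fr p^-+\fr k_\CC+\fr p^+$, and let $h\in i\fr t$ act on the three summands by $-1,0,1$. Put $Q^\pm=K_\CC\exp\fr p^\pm$. The bar denotes conjugation with respect to $\fr g$, and $Y^*=-\bar Y$. The following facts are standard \cite{Kn2,He}.

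\begin{enumerate}
\item[(H1)] There are commuting $\fr{sl}_2$-triples $(H_j,E_j,F_j)$, $1\le j\le r$, with root vectors $E_j\in\fr p^+$ and $F_j=\bar E_j$, such that $\fr a_0=\sum\RR(E_j+F_j)$ is maximal abelian in $\fr p$. Every root of $\fr p^+$ takes the value $1$ or $2$ on $\sum H_j$. Tube type means that $2h=\sum H_j$.

\item[(H2)] The restricted root system is $C_r$ in tube type and $BC_r$ otherwise. The longest roots have multiplicity one. In tube type with $r\ge2$, the short roots have multiplicity one only for $\fr{sp}(2r,\RR)$. In non-tube type, the multiplicities of the middle and the short roots are $(2,2p-2q)$ for $\fr{su}(p,q)$, $(4,4)$ for $\fr{so}^*(4k+2)$, and $(6,8)$ for $\fr e_{6(-14)}$.

\item[(H3)] The map $w\mapsto\exp(w)Q^-$ identifies the bounded domain
\[
D=\Ad(K)\Big\{\sum t_jE_j:\ 0\le t_j<1\Big\}\subset\fr p^+
\]
with $G/K$.

\item[(H4)] If $\sigma$ is of holomorphic type, then $d\sigma(h)$ is strictly positive or strictly negative. Indeed, let $v$ be killed by $\fr p^-$. Then $\langle v|[E,\bar E]v\rangle=\|Ev\|^2$ for $E\in\fr p^+$. Summing $[E,\bar E]$ over an orthonormal basis gives a positive multiple of $h$. So the lowest eigenvalue of $h$ is positive unless $\sigma$ is trivial. The case of $\fr p^+$ is symmetric.
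\end{enumerate}

\begin{lemma}\label{real}
Let $U_1,U_2$ be representations that commute with antiunitary involutions $J_1,J_2$. If $U_1\le U_2$, there is an intertwining isometry that is real, that is, intertwines $J_1$ with $J_2$.
\end{lemma}
\begin{prf}
Suppose first that there is a unitary intertwiner $W$. The unitary $u=W^*J_2WJ_1$ commutes with $U_1$ and satisfies $J_1uJ_1=u^{-1}$. Let $v$ be a Borel square root of $u$. Then $J_1vJ_1=v^{-1}$, so $J_2WvJ_1=Wuv^{-1}=Wv$. Thus $Wv$ is real.

In general, choose a maximal real intertwining partial isometry. The complements $U_1'$ and $U_2'$ of its initial and final spaces are disjoint. Otherwise the polar part of the real or imaginary part of a non-zero intertwiner would enlarge it. Let $c$ be the central support of $U_1'$ in the von Neumann algebra generated by $U_1\oplus U_2$. It is real, and it annihilates $U_2'$. On $(1-c)U_1$ the partial isometry is an isometry. On the other part we have $cU_2\le cU_1\le cU_2$. So these two representations are equivalent, and the first case applies.
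\end{prf}

\begin{thebibliography}{99}
\small
\bibitem{AFK} S.T. Ali, H. F\"uhr and A.E. Krasowska, Plancherel inversion as unified approach to wavelet transforms and Wigner functions, Ann. Henri Poincar\'e 4 (2003), 1015--1050.
\bibitem{AP} S.T. Ali and E. Prugove\v cki, Classical and quantum statistical mechanics in a common Liouville space, Physica A 89 (1977), 501--521.
\bibitem{AS} M. Atiyah and W. Schmid, A geometric construction of the discrete series for semisimple Lie groups, Invent. Math. 42 (1977), 1--62.
\bibitem{Ca1} B. Cahen, Stratonovich--Weyl correspondence for discrete series representations, Arch. Math. (Brno) 47 (2011), 51--68.
\bibitem{Ca2} B. Cahen, Berezin transform for non-scalar holomorphic discrete series, Comment. Math. Univ. Carolin. 53 (2012), 1--17.
\bibitem{CGV} J.F. Cari\~nena, J.M. Gracia-Bond\'{\i}a and J.C. V\'arilly, Relativistic quantum kinematics in the Moyal representation, J. Phys. A 23 (1990), 901--933.
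\bibitem{CGLMV} J.F. Cari\~nena, J.M. Gracia-Bond\'{\i}a, F. Lizzi, G. Marmo and P. Vitale, Monopole-based quantization: a programme, arXiv:0912.2188.
\bibitem{dC} F. du Cloux, Non-isomorphisme entre $U(\fr g)/I$ et $S(\fr g)/J$, C. R. Acad. Sci. Paris 293 (1981).
\bibitem{Di} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.
\bibitem{DX} H. Donnelly and F. Xavier, On the differential form spectrum of negatively curved Riemannian manifolds, Amer. J. Math. 106 (1984), 169--185.
\bibitem{Fe} S.L. Fernando, Lie algebra modules with finite-dimensional weight spaces I, Trans. Amer. Math. Soc. 322 (1990), 757--781.
\bibitem{FGV} H. Figueroa, J.M. Gracia-Bond\'{\i}a and J.C. V\'arilly, Moyal quantization with compact symmetry groups and noncommutative harmonic analysis, J. Math. Phys. 31 (1990), 2664--2671.
\bibitem{GGV} V. Gayral, J.M. Gracia-Bond\'{\i}a and J.C. V\'arilly, Fourier analysis on the affine group, quantization and noncompact Connes geometries, arXiv:0705.3511.
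\bibitem{Gr} P. Green, Square-integrable representations and the dual topology, J. Funct. Anal. 35 (1980), 279--294.
\bibitem{Ha} B. Harris, Tempered representations and nilpotent orbits, Represent. Theory 16 (2012), 610--619.
\bibitem{HHO} B. Harris, H. He and G. \'Olafsson, Wave front sets of reductive Lie group representations, Duke Math. J. 165 (2016), 793--846; numbering as in arXiv:1308.1863.
\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{Kn} A.W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.
\bibitem{Kn2} A.W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{Ma} R.P. Martin, On the decomposition of tensor products of principal series representations for real-rank one semisimple groups, Trans. Amer. Math. Soc. 201 (1975), 177--211.
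\bibitem{NO} M.S. Narasimhan and K. Okamoto, An analogue of the Borel--Weil--Bott theorem for hermitian symmetric pairs of non-compact type, Ann. of Math. 91 (1970), 486--511.
\bibitem{Re} J. Repka, Tensor products of holomorphic discrete series representations, Canad. J. Math. 31 (1979), 836--844.
\bibitem{Ro} W. Rossmann, Limit characters of reductive Lie groups, Invent. Math. 61 (1980), 53--66.
\bibitem{Rot} L.P. Rothschild, Orbits in a real reductive Lie algebra, Trans. Amer. Math. Soc. 168 (1972), 403--421.
\bibitem{St} R.L. Stratonovich, On distributions in representation space, Soviet Phys. JETP 4 (1957), 891--898.
\end{thebibliography}

\end{document}
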